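\documentclass[a4paper, 11pt]{article}

\usepackage{amsmath, amssymb, amsthm, enumerate, mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\oH}{\overline{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sgn}

\title{Subgroups of small index in the automorphism group of a right-angled building}
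\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Medts and Silva proved that a proper open subgroup of the automorphism group of a thick irreducible semi-regular locally finite right-angled building has finite index in the stabilizer of a proper residue.
We extend their theorem to buildings that are not locally finite and to subgroups that are not open.
If the building has $\kappa$ chambers, then every proper subgroup of index less than $\kappa^{\aleph_0}$ stabilizes a proper residue, and this bound is optimal for every such building.
Every open subgroup has finite index in the stabilizer of a finite set of parallel residues.
For countable buildings, the same description applies, up to an elementary abelian $2$-group, to all subgroups of index less than $2^{\aleph_0}$, and we determine when all these subgroups are open.

The main tools are the notion of tame wings of a subgroup and a description of the commutator subgroup of the fixator of a finite set of chambers.
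\end{abstract}

\section{Introduction}

Right-angled buildings are the buildings whose Coxeter matrix has no entries other than $1$, $2$ and $\infty$.
They include the trees without leaves, and they retain much of the geometry of trees in higher rank.
Such a building $\Delta$ is \emph{semi-regular} if the cardinality of a panel depends only on its type.
When $\Delta$ is also thick and irreducible of rank at least $2$, Caprace \cite{Cap14} showed that the group $\Aut(\Delta)$ of type-preserving automorphisms is simple, whatever the cardinalities of the panels.

This group carries the permutation topology, in which stabilizers of residues are open.
De Medts and Silva \cite{DMS19} proved a converse for locally finite $\Delta$: every proper open subgroup has finite index in the stabilizer of a proper residue.
Their model was the analogous theorem of Caprace and Marquis \cite{CM13} on complete Kac--Moody groups over finite fields, and both proofs use local compactness.

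For trees, more is known.
M\"oller \cite{Mol91} studied the subgroups of index less than $2^{\aleph_0}$ in the automorphism group of a regular tree of countable valency.
He showed that such a subgroup contains all type-preserving automorphisms or stabilizes a vertex or an edge.
If the valency is infinite, then it is open, and in the second case it lies between the fixator and the stabilizer of a finite subtree.
If the valency is finite, then it need not be open.
The prototype for these results is the theorem of Dixon, Neumann and Thomas \cite{DNT86} on the infinite symmetric group.
Le Ma\^itre and Wesolek \cite{LMW17} later proved that subgroups of countable index are open in many Burger--Mozes groups.

\medskip

The purpose of this paper is to remove both the local finiteness and the openness from the theorem of De Medts and Silva.
For a group $O$, we write $O^2$ for the subgroup generated by all squares, so that $O/O^2$ is an elementary abelian $2$-group.

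\begin{mainthm}
Let $\Delta$ be a thick irreducible semi-regular right-angled building of finite rank at least $2$, let $\kappa$ be its number of chambers, and let $H$ be a proper subgroup of $\Aut(\Delta)$.
\begin{enumerate}[\rm (i)]
\item If $H$ is open or has index less than $\kappa^{\aleph_0}$, then $H$ stabilizes a proper residue.
The bound $\kappa^{\aleph_0}$ is optimal for every $\Delta$.
\item Assume that $H$ is open, or that $\Delta$ is countable and $H$ has index less than $2^{\aleph_0}$.
Then there is a finite non-empty set $\RR$ of pairwise parallel proper residues such that
\[ O^2 \leq H \leq \Stab(\RR) \quad\text{and}\quad O \leq \oH, \qquad\text{where } O = \bigcap_{R \in \RR} \Stab(R). \]
In particular, the closure $\oH$ has finite index in $\Stab(\RR)$.
\item If $\Delta$ is countable, then all subgroups of index less than $2^{\aleph_0}$ are open if and only if $\Delta$ has no infinite locally finite residue.
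\end{enumerate}
\end{mainthm}

Part (ii) contains the theorem of \cite{DMS19}, which our proof does not use; see Corollary~\ref{co:lf}.
For non-open subgroups, the Main Theorem goes beyond \cite{DMS19} already when $\Delta$ is locally finite, and for regular trees of countable valency it recovers the results of M\"oller quoted above for type-preserving automorphisms.
In (ii), one cannot replace $\RR$ by a single residue or $O^2$ by $O$, and one cannot pass to the whole range of (i) for uncountable buildings.
Moreover, (i) fails for general closed strongly transitive groups, even on trees.
See Remark~\ref{re:sharp}.

Our first tool is the notion of a \emph{tame wing} for a subgroup $H$.
This is a wing whose fixator lies in $\oH$ and has its commutator subgroup in $H$.
For an arbitrary subgroup $H$, the tree-walls with at least two tame wings turn out to be exactly the tree-walls of one residue.
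A bound on the index of $H$ then guarantees that there are many tame wings.

The second tool is a description of the fixator of a finite set of chambers, and of its commutator subgroup, in terms of wing fixators.
Since $H$ need not be closed, it is essential that this concerns generation as an abstract group.

\paragraph*{Outline of the paper.}
Section~\ref{se:rab} contains the geometry of tree-walls and wings that we need.
In Section~\ref{se:aut}, we study wing fixators and fixators of finite sets; the main result there is Proposition~\ref{pr:fix}.
Tame wings are introduced in Section~\ref{ss:tame} and are produced from a bound on the index in Section~\ref{ss:small}.
The Main Theorem is proved in Section~\ref{ss:main}.
Section~\ref{se:appl} gives two applications, to primitive actions and to chains of open subgroups.

\section{Right-angled buildings}\label{se:rab}

\subsection{Preliminaries}

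Throughout, $(W,S)$ is an irreducible right-angled Coxeter system with $2 \leq |S| < \infty$, and $\Delta$ is a building of type $(W,S)$ whose $s$-panels all have the same cardinality $q_s \geq 3$, finite or infinite.
We identify $\Delta$ and its residues with their sets of chambers; a single chamber is a residue of type $\emptyset$.
Our reference for buildings is \cite{AB08}.
For $J \subseteq S$, let $J^\perp$ be the set of elements of $S \setminus J$ commuting with all of $J$.
We write $G := \Aut(\Delta)$, and we take stabilizers and fixators (pointwise stabilizers) in $G$.
A subgroup of $G$ is open if and only if it contains the fixator of a finite set of chambers.

Choose groups $\Gamma_s$ of order $q_s$, and let $\Gamma$ be their graph product, in which $\Gamma_s$ and $\Gamma_t$ commute for $t \in s^\perp$.
By \cite[Theorem~5.1]{Dav98} and \cite[Proposition~1.2]{HP03}, we can identify $\Delta$ with $\Gamma$ so that the $J$-residues are the left cosets of $\Gamma_J := \langle \Gamma_s \mid s \in J \rangle$.
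Then $\Gamma$ acts on $\Delta$ by left multiplication, so any given chamber can be identified with $1$.
The minimal galleries from $1$ to $x$ correspond to the reduced expressions $x = x_1 \dotsm x_n$ with letters in $\bigcup_s \Gamma_s \setminus \{1\}$.
Any two of these are related by swaps of neighboring letters of distinct commuting types \cite{Gre90}.

\begin{prop}[{\cite[Sections~2 and~3]{Cap14}}]\label{pr:cap}
Let $R$ be a $J$-residue and let $\widehat R$ be the residue of type $J \cup J^\perp$ containing $R$.
\begin{enumerate}[\rm (i)]
\item The residue $\widehat R$ is the direct product of $R$ and a $J^\perp$-residue. The residues parallel to $R$ are the $J$-residues in $\widehat R$.
\item Let $P$ be an $s$-panel. The partition of $\Delta$ into the fibers of $\proj_P$ depends only on the parallel class of $P$, and each fiber meets $\widehat P$ in an $s^\perp$-residue.
Two distinct adjacent chambers lie in different fibers if and only if their common panel is parallel to $P$.
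\end{enumerate}
\end{prop}

\subsection{Walls and wings}

\begin{defn}
\begin{enumerate}[(i)]
\item A \emph{tree-wall}, or \emph{wall} for short, is a parallel class $T$ of panels. If these have type $s$, then $T$ is an \emph{$s$-wall}.
The union $[T]$ of its panels is a residue of type $\{s\} \cup s^\perp$, the \emph{carrier} of $T$.
\item The \emph{wings} of $T$ are the fibers of $\proj_P$, where $P \in T$. We write $\Omega_T$ for the set of wings and $X_T(c)$ for the wing containing $c$.
\item The wall $T$ \emph{separates} $c$ from $d$ if $X_T(c) \neq X_T(d)$. It \emph{cuts} a set of chambers if it separates two of them.
The walls cutting a residue $R$ are the \emph{walls of $R$}.
\item Distinct walls $T$ and $T'$ \emph{cross} if $T$ cuts $[T']$. If they do not cross, then $X_T(T')$ denotes the wing of $T$ containing $[T']$.
\end{enumerate}
\end{defn}

\begin{lem}\label{le:walls}
\begin{enumerate}[\rm (i)]
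\item A minimal gallery from $c$ to $d$ passes through exactly the walls separating $c$ from $d$, once through each.
In particular, a chamber is determined by the wings containing it.
\item A wall cuts a residue $R$ if and only if it has a panel in $R$. A wall separating a chamber $x$ from $\proj_R(x)$ does not cut $R$.
\item Two distinct walls cross if and only if their carriers meet and their types are distinct and commute. In particular, crossing is symmetric.
\item If $T \neq T'$ do not cross, then $X_T(T') \cup X_{T'}(T) = \Delta$.
\end{enumerate}
\end{lem}
\begin{proof}
A step of a gallery changes the wing of $T$ precisely when it takes place in a panel of $T$.
A minimal gallery has at most one such step, because $[T]$ is convex and is the product of a panel of $T$ with another residue.
This gives (i) and the first half of (ii).
The second half follows because $x$ is joined to each chamber of $R$ by a minimal gallery through $\proj_R(x)$.
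Part (iii) is the first half of (ii), applied to a carrier.

For (iv), let $x \notin X_T(T')$. By (ii), a minimal gallery from $x$ to $\proj_{[T]}(x)$ stays in $X_T(x)$.
It therefore avoids $[T']$, so $x$ lies in the same wing of $T'$ as $[T]$.
\end{proof}

\begin{lem}\label{le:par}
Let $R$ be a $J$-residue.
\begin{enumerate}[\rm (i)]
\item If every wall separating $x$ from $\proj_R(x)$ crosses all walls of $R$, then $x \in \widehat R$.
\item Residues parallel to $R$ have the same walls as $R$. Conversely, a $J$-residue $R'$ that is cut by every wall of $R$ is parallel to $R$.
\end{enumerate}
\end{lem}
\begin{proof}
A wall crossing all walls of $R$ has its type in $J^\perp$, which gives (i).
The first half of (ii) follows from Proposition~\ref{pr:cap}(i).
For the converse, choose $x \in R'$ and $y \in R$ at minimal distance.
A wall $T$ separating them cuts neither residue, so $R$ and $R'$ lie in different wings of $T$.
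The carrier of each wall of $R$ meets both $R$ and $R'$, and is therefore cut by $T$.
By (i), we get $R' \subseteq \widehat R$.
\end{proof}

\begin{lem}\label{le:tree}
Let $H \leq G$, $c \in \Delta$ and $s \in S$.
If the number of $s$-walls separating $c$ from $hc$ is bounded for $h \in H$, then $H$ stabilizes a proper residue.
\end{lem}
\begin{proof}
Consider the graph on the residues of types $S \setminus \{s\}$ and $\{s\} \cup s^\perp$, two of them being adjacent when they meet.
This is the tree-wall tree of \cite{DMSS18}, which is the Bass--Serre tree of $\Gamma = \Gamma_{S \setminus \{s\}} *_{\Gamma_{s^\perp}} \Gamma_{\{s\} \cup s^\perp}$.
A gallery with $n$ steps of type $s$ gives a path of length at most $2n$ in this tree.
Hence $H$ has a bounded orbit and, as it preserves types, it fixes a vertex.
Both types are proper subsets of $S$, by irreducibility.
\end{proof}

\section{The automorphism group of a right-angled building}\label{se:aut}

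Automorphisms with pairwise disjoint supports commute.
The product of any family of them, defined piecewise, is again an automorphism, because $G$ is closed in $\Sym(\Delta)$.
We use this without further mention.

\subsection{Wing groups}

\begin{defn}
Let $T$ be a wall.
\begin{enumerate}[(i)]
\item Let $G_T$ be the group of automorphisms stabilizing every panel of $T$.
For $X \in \Omega_T$, let $V(X) \leq G_T$ be the group of automorphisms supported on $X$.
\item For $A \subseteq \Omega_T$, let $U(A)$ be the subgroup of $G_T$ fixing every chamber of every wing in $A$.
Thus $U(\emptyset) = G_T$, and $U(X) := U(\{X\}) = \Fix(X)$ is a root wing group in the sense of \cite{DMS19}.
\end{enumerate}
\end{defn}

The first part of the next lemma is essentially contained in \cite{Cap14}.
Wreath products are unrestricted.

\begin{lem}\label{le:wing}
Let $T$ be a wall.
\begin{enumerate}[\rm (i)]
\item We have $G_T \cong V \wr \Sym(\Omega_T)$, where the copies of $V$ are the groups $V(X)$.
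Under this isomorphism, $U(A)$ corresponds to $V \wr \Sym(\Omega_T \setminus A)$.
\item If $X \neq X'$ are wings of $T$, then $\langle U(X), U(X') \rangle = G_T$.
\item If $T' \neq T$ does not cross $T$, then $U(X_{T'}(T)) \leq V(X_T(T'))$.
\item If $\Omega_T$ is infinite and $A, A' \subseteq \Omega_T$ are finite, then $\langle U(A), U(A') \rangle = U(A \cap A')$.
\item If $\Sigma := \Omega_T \setminus A$ is infinite, then $U(A)$ is perfect and has no proper subgroup of index less than $|\Sigma|$.
\end{enumerate}
\end{lem}
\begin{proof}
\begin{enumerate}[(i)]
\item We may assume that $\Gamma_s$ is a panel of $T$. With $X = X_T(1)$, the wings are the sets $\gamma X$ for $\gamma \in \Gamma_s$.
For $\pi \in \Sym(\Gamma_s)$, the map $\gamma x \mapsto \pi(\gamma) x$, where $x \in X$, is an isomorphism on each wing and stabilizes each panel of $T$, so it lies in $G_T$.
An element of $G_T$ stabilizing every wing fixes $[T]$ pointwise.
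Adjacencies between different wings occur only in $[T]$, so its restriction to any wing extends by the identity to an automorphism.
\item The two groups generate a group containing the base group $V^{\Omega_T}$. Their images in $\Sym(\Omega_T)$ are distinct maximal subgroups, since $|\Omega_T| \geq 3$.
\item This follows from Lemma~\ref{le:walls}(iv).
\item Again this is clear for the base groups.
A permutation fixing $A \cap A'$ pointwise is the product of a finitary such permutation and a permutation fixing $A$ pointwise.
The former is a product of transpositions $(Y\ Z)$ with $Y \notin A \cap A'$ and $Z \notin A \cup A'$, each of which fixes $A$ or $A'$ pointwise.
\item The group $\Sym(\Sigma)$ is perfect \cite{Ore51} and has no proper subgroup of index less than $|\Sigma|$ \cite{Gau64}.
Write $\Sigma = \Sigma' \times \Z$ and let $\pi$ be the shift.
For each $f \in V^\Sigma$, the equation $f = h^{-1} \pi h \pi^{-1}$ can be solved for $h \in V^\Sigma$ by recursion along $\Z$.
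Hence $U(A)$ is generated by the conjugates of $\Sym(\Sigma)$, and both assertions follow. \qedhere
\end{enumerate}
\end{proof}

We also need a variant of the commutator argument in Tits' simplicity theorem \cite{Tit70}.

\begin{lem}\label{le:tits}
Let $D$ be a residue of type $\{s,t\}$, where $s$ and $t$ do not commute.
Let $M$ be generated by the groups $[U(X), U(X)]$, where $X$ ranges over the wings of the walls of $D$.
Then $G_T \leq M$ for every wall $T$ of $D$.
\end{lem}
\begin{proof}
We view $D$ as the edge set of a tree whose vertices are the panels in $D$.
The vertices correspond bijectively to the walls of $D$, no two of which cross, and the wings of a wall meet $D$ in the branches at the corresponding vertex.
The group $P := \Stab(D)$ contains $G_T$ for each wall $T$ of $D$, and $M$ is normal in $P$.
In particular, $P$ is transitive on the edges at each vertex, so it preserves no end and no proper non-empty subtree.

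Let $X, Y, Y'$ be distinct wings of a wall of $D$.
By Lemma~\ref{le:wing}(iii), some $v \in V(Y)$ acts non-trivially on $D$.
If $u \in U(X)$ interchanges $Y$ and $Y'$, then $[u,v] \in [U(X), U(X)]$ acts non-trivially on $D$.
So $M$ fixes no vertex, as its fixed subtree would be $P$-invariant.
A group without hyperbolic elements, inversions or fixed vertices fixes a unique end \cite{Tit70}, which in the case of $M$ would be $P$-invariant.
Hence $M$ contains a hyperbolic element $g$.

Now let $X$ be a wing of a wall $T$ of $D$.
After conjugating $g$ in $P$, we may assume that the axis of $g$ avoids the vertex of $T$ and lies in $X$.
Then the walls $g^n T$ are distinct, and $g^n X$ contains $[g^m T]$ for $m \neq n$.
By Lemma~\ref{le:walls}(iv), the sets $g^n(\Delta \setminus X)$ are pairwise disjoint.
For $a \in U(X)$, the automorphism $b := \prod_{n \geq 0} g^n a g^{-n}$ fixes the axis, so $b \in P$, and $a = (b g b^{-1}) g^{-1} \in M$.
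Lemma~\ref{le:wing}(ii) completes the proof.
\end{proof}

\subsection{The fixator of a finite set}\label{ss:fix}

Fix a chamber $c_0$, identify it with $1 \in \Gamma$, and let $B := \Stab(c_0)$.
We describe $B$ by portraits; this is a form of the generalized wreath product description in \cite{DMSS18}.

For an $s$-wall $T$, let $p_T := \proj_{[T]}(c_0)$.
For $x \in \Delta$, let $\lambda_T(x)$ be the element $\gamma \in \Gamma_s$ with $p_T \gamma \in X_T(x)$.
Suppose that $x = x_1 \dotsm x_n$ is reduced and that the $i$-th step of the corresponding gallery passes through $T_i$.
Then $\lambda_{T_i}(x) = x_i$, because $x_1 \dotsm x_{i-1} \in p_{T_i} \Gamma_{s^\perp}$, where $s$ is the type of $T_i$.
For all other walls, $\lambda_T(x) = 1$.

\begin{defn}
The \emph{label} of $g \in B$ at an $s$-wall $T$ is the permutation $\sigma(g,T)$ of $\Gamma_s$ defined by
$\lambda_{gT}(gx) = \sigma(g,T)(\lambda_T(x))$ for all $x \in \Delta$. It fixes $1$.
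\end{defn}

With the above notation, we have
\begin{align}
\sigma(gh, T) &= \sigma(g, hT)\, \sigma(h, T), \label{eq:cocycle} \\
g(x_1 \dotsm x_n) &= \sigma(g,T_1)(x_1) \dotsm \sigma(g,T_n)(x_n). \label{eq:portrait}
\end{align}

\begin{lem}\label{le:portrait}
For each $s \in S$ and each $s$-wall $T$, let $\sigma_T \in \Sym(\Gamma_s)$ fix $1$.
Then there is a unique $g \in B$ with $\sigma(g,T) = \sigma_T$ for all $T$.
\end{lem}
\begin{proof}
Formula \eqref{eq:portrait}, with $\sigma_T$ in place of $\sigma(g,T)$, defines a map on reduced expressions.
It is a bijection on the expressions with a given sequence of types, since the letters can be recovered one at a time.
Swapping neighboring commuting letters does not change the wall attached to either letter, so the map commutes with swaps and induces a bijection $g$ of $\Delta$.
If $x$ is the chamber nearest to $c_0$ in a panel of an $s$-wall $T$, then $g(x\gamma) = g(x)\sigma_T(\gamma)$ for $\gamma \in \Gamma_s$.
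So $g$ maps $s$-panels onto $s$-panels, and it has the required labels. Uniqueness follows from \eqref{eq:portrait}.
\end{proof}

\begin{defn}\label{def:order}
Let $F$ be a finite set of chambers containing $c_0$.
Let $A_T(F)$ be the set of wings of $T$ that meet $F$.
We write $T \prec T'$ if $T$ and $T'$ are distinct, do not cross, and $X_T(T') \cap F = \emptyset$.
\end{defn}

If $T \prec T'$, then $F \subseteq X_{T'}(T)$ by Lemma~\ref{le:walls}(iv).
If moreover $T' \prec T''$, then $[T''] \subseteq \Delta \setminus X_{T'}(T) \subseteq X_T(T')$.
So $\prec$ is a strict partial order.
A wall $T'$ has only finitely many predecessors, since each of them separates $c_0$ from $p_{T'}$.

There are only finitely many minimal walls. Indeed, if $T'$ is minimal, then by Lemma~\ref{le:walls}(ii),
\begin{equation}\label{eq:hull}
X_T(p_{T'}) \in A_T(F) \quad \text{for all walls } T,
\end{equation}
and this leaves finitely many possibilities for $p_{T'}$, because only finitely many walls cut $F$.

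\begin{prop}\label{pr:fix}
Let $F$ be a finite non-empty set of chambers and let $K := \Fix(F)$.
\begin{enumerate}[\rm (i)]
\item The group $K$ is generated by the groups $U(A_T(F))$. It suffices to take the minimal walls $T$.
\item The group $[K,K]$ is generated by the commutator subgroups of the groups $U(A_T(F))$, where $T$ ranges over all walls.
\item The group $K$ is generated by involutions. In particular, $K^2 = [K,K]$.
\item If any two types of finite thickness commute, then $K$ contains a perfect open subgroup.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $c_0 \in F$.
An element $g \in B$ lies in $K$ if and only if $\sigma(g,T)$ fixes $\lambda_T(F)$ pointwise for every $T$.
In particular, replacing some labels of an element of $K$ by the identity gives an element of $K$.
By \eqref{eq:portrait} applied to $p_{T'}$, the image of a wall $T'$ under $g \in K$ depends only on the labels of $g$ at the walls $T \prec T'$.

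For an upward closed set $\UU$ of walls, let $K_\UU$ consist of the elements of $K$ whose labels are trivial outside $\UU$.
These elements fix every wall outside $\UU$, so they form a group by \eqref{eq:cocycle}.

\begin{enumerate}[(i)]
\item Let $\UU$ and $\UU'$ be upward closed and let $u \in K_{\UU \cup \UU'}$.
Let $a \in K_\UU$ have the labels of $u$ outside $\UU'$ and trivial labels on $\UU'$.
Then $a$ and $u$ have the same images and labels on the walls outside $\UU'$, so $a^{-1}u \in K_{\UU'}$ by \eqref{eq:cocycle}.
Hence $K_{\UU \cup \UU'} = K_\UU K_{\UU'}$.
It follows that $K$ is the product of the finitely many groups $K_{\UU(T)}$ with $T$ minimal, where $\UU(T) := \{ T' \mid T \preceq T' \}$.

Let $x$ lie in a wing in $A_T(F)$ and let $T \prec T'$.
Then $x$ and $c_0$ lie outside $X_T(T')$, so $T'$ does not separate them.
By \eqref{eq:portrait}, $K_{\UU(T)}$ fixes $x$.
Thus $K_{\UU(T)} \leq U(A_T(F)) \leq K$.

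\item Let $M$ be the group generated by these commutator subgroups. It is normal in $K$, because $K$ permutes the groups $U(A_T(F))$.
Let $\UU = \UU(T)$ and $\UU' = \UU(T')$.
It suffices to show that any $u \in K_\UU$ and $u' \in K_{\UU'}$ commute modulo $M$.

As in (i), write $u = ab$ and $u' = a'b'$, where the labels of $a$ are trivial outside $\UU \setminus \UU'$, those of $a'$ are trivial outside $\UU' \setminus \UU$, and $b, b' \in K_\UU \cap K_{\UU'}$.
Modulo $M$, the groups $K_\UU$ and $K_{\UU'}$ are abelian, so $b$ and $b'$ centralize both.
The element $a'$ moves only walls in $\UU'$, where $a$ has trivial labels.
Hence $\sigma(aa', T'') = \sigma(a,T'')\sigma(a',T'')$ for every wall $T''$, and symmetrically for $a'a$.
One of the two factors is always trivial, so $aa' = a'a$.

\item Let $K^s$ be the subgroup of elements of $K$ whose labels are trivial at all walls not of type $s$.
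Let $g \in K$, and let $a \in K^s$ have the same labels as $g$ at the $s$-walls.
By \eqref{eq:cocycle}, the labels of $ga^{-1}$ are trivial in type $s$, and also in every type in which those of $g$ are trivial.
So the groups $K^s$ generate $K$.
Given $g \in K^s$, we will find $a \in K^s$ with $a^2 = (ag)^2 = 1$; this suffices since $g = a \cdot ag$.

The \emph{height} of an $s$-wall $T$ is the number $m$ of $s$-walls separating $c_0$ from $p_T$.
Let $T_0, \dots, T_{m-1}$ be these walls, in their order along a minimal gallery.
Since $s$-walls never cross, $T_i$ has height $i$.
If $m = 0$, then $K^s$ fixes $T$ by \eqref{eq:portrait}.
If $m \geq 1$, then every $k \in K^s$ stabilizing the wing $X_{T_{m-1}}(T)$ fixes $T$.
Indeed, $k$ fixes $c_0$ and $T_{m-1}$, hence each $T_i$ and each $X_{T_i}(T)$, and \eqref{eq:portrait} gives $kp_T = p_T$.

We choose the labels of $a$ by induction on the height, so that the following holds on the set of wings of the $s$-walls of each height:
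\begin{equation}\label{eq:star}
a^2 = (ag)^2 = 1, \text{ and $a$ preserves every $\langle g \rangle$-orbit.} \tag{$*$}
\end{equation}
Suppose that this has been done below height $m$.
The action of $a$ on the $s$-walls of height $m$ is then determined, and it satisfies \eqref{eq:star} by the previous paragraph.
In each $\langle g \rangle$-orbit of these walls, choose a wall $T$ and an integer $n$ with $aT = g^n T$.
In each $\langle g \rangle$-orbit of wings that meets $\Omega_T$, choose $Y \in \Omega_T$, and let $a$ map $g^j Y$ to $g^{n-j} Y$ for all $j \in \Z$.
This is well defined, satisfies \eqref{eq:star}, and is compatible with the action on walls.
It maps wings containing $c_0$ to wings containing $c_0$, and it fixes all wings fixed by $g$.
It therefore defines labels at height $m$ that fix the sets $\lambda_T(F)$ pointwise.

The resulting elements $a^2$ and $(ag)^2$ of $K^s$ stabilize all wings of $s$-walls, so they are trivial.

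\item Let $\mathcal F$ be the set of minimal walls with finitely many wings.
Let $F'$ be the union of $F$ and the panels of the walls $T \in \mathcal F$ through $p_T$.
This set is finite. We have $U(A_T(F')) = 1$ for $T \in \mathcal F$, and $A_T(F') = A_T(F)$ for $T \notin \mathcal F$ by \eqref{eq:hull}.

Let $T' \notin \mathcal F$ have finitely many wings, and let $T$ be maximal among its predecessors.
Choose $x \in [T]$ and $x' \in [T']$ at minimal distance.
Suppose that a wall $T''$ separates them. It cuts neither carrier, and a minimal gallery from $x$ to $x'$ meets $[T'']$ and stays in $X_T(T')$.
Hence $T \prec T''$, so $F \subseteq X_{T''}(T)$, so $T'' \prec T'$, a contradiction.
Thus the two carriers meet, and by Lemma~\ref{le:walls}(iii) the types of $T$ and $T'$ do not commute.
So $T$ has infinitely many wings and $T \notin \mathcal F$, and $T$ still precedes $T'$ in the order defined by $F'$.

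By (i) and Lemma~\ref{le:wing}(v), the group $\Fix(F')$ is generated by perfect groups. \qedhere
\end{enumerate}
\end{proof}

The groups $G_T$ generate a chamber-transitive group, which contains $B$ by Proposition~\ref{pr:fix}(i). Hence they generate $G$.

\section{Open subgroups and subgroups of small index}

In this section, $H$ is an arbitrary subgroup of $G$ and $\oH$ is its closure.

\subsection{Tame wings and good walls}\label{ss:tame}

\begin{defn}
\begin{enumerate}[(i)]
\item A subgroup $U \leq G$ is \emph{tame} (for $H$) if $U \leq \oH$ and $[U,U] \leq H$.
\item A finite set $A$ of wings of a wall is \emph{tame} if $U(A)$ is tame. A wing $X$ is \emph{tame} if $U(X)$ is tame.
\item A wall is \emph{good} if it has at least two tame wings.
\end{enumerate}
\end{defn}

\begin{obs}\label{obs:tame}
\begin{enumerate}[(i)]
\item Subgroups of tame groups are tame.
\item The group $H$ permutes the tame wings. So does $\oH$, since it has the same orbits on wings as $H$.
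\item If $T$ is good, then $G_T \leq \oH$ by Lemma~\ref{le:wing}(ii), and hence all wings of $T$ are tame.
\item If $T$ is good and $T' \neq T$ does not cross $T$, then $X_{T'}(T)$ is tame, by Lemma~\ref{le:wing}(iii).
\end{enumerate}
\end{obs}

\begin{prop}\label{pr:good}
There is a residue $R$ whose walls are precisely the good walls, and $H$ stabilizes $\widehat R$.
Let $J$ be the type of $R$ and let $T$ be a good $s$-wall.
If $q_s$ is infinite, or if some $t \in J$ does not commute with $s$, then $G_T \leq H$.
\end{prop}
\begin{proof}
For $c \in \Delta$, let $J(c)$ be the set of all $s \in S$ such that the $s$-panel of $c$ belongs to a good wall.
If $s \in J(c)$, then $\oH$ permutes the chambers of this panel transitively, so the function $J(\cdot)$ is constant on it.
Hence it is constant on the $J(c)$-residue of $c$, and all walls of this residue are good.
Choose $c$ with $|J(c)|$ maximal, put $J := J(c)$, and let $R$ be the $J$-residue of $c$.

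Suppose that some good wall $T$ is not a wall of $R$.
Choose $T$ with $\dist(R, [T])$ minimal, and let $x \in R$ and $x' \in [T]$ realize this distance.
Let $T'$ be a wall separating $x$ from $x'$.
It cuts neither $R$ nor $[T]$, and its carrier is closer to $R$ than $[T]$, so it is not good.
By Observation~\ref{obs:tame}(iv), its wing $X_{T'}(x')$ is tame.
If $T'$ failed to cross some wall of $R$, then $X_{T'}(x)$ would be tame as well, which is impossible.
By Lemma~\ref{le:par}, the $J$-residue of $x'$ is therefore parallel to $R$ and has the same walls.
Hence $J(x')$ contains $J$.
It also contains the type of $T$, which is not in $J$ because $T$ is not a wall of $R$.
This contradicts the choice of $c$.

As $H$ permutes the good walls, Lemma~\ref{le:par}(ii) shows that it stabilizes $\widehat R$.
If $q_s$ is infinite, then the groups $U(X)$ with $X \in \Omega_T$ are perfect and tame, so they lie in $H$, and they generate $G_T$.
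In the other case, we apply Lemma~\ref{le:tits} to an $\{s,t\}$-residue in $R$ containing a panel of $T$.
\end{proof}

\begin{prop}\label{pr:residue}
Let $s \in S$, and suppose that $X_T(c_0)$ is tame for all but finitely many $s$-walls $T$.
Then $H = G$ or $H$ stabilizes a proper residue.
\end{prop}
\begin{proof}
Let $n$ be the number of exceptional $s$-walls.
By Lemma~\ref{le:tree}, we may assume that more than $2n$ walls of type $s$ separate $c_0$ from $hc_0$, for some $h \in H$.
For one of them, $T$ say, both $X_T(c_0)$ and $X_T(hc_0)$ are tame.
So $T$ is good, and the type $J$ in Proposition~\ref{pr:good} is non-empty.
If $\widehat R \neq \Delta$, we are done.
Otherwise $J \cup J^\perp = S$, so $J = S$ by irreducibility.
Then $H$ contains all groups $G_T$, and hence $H = G$.
\end{proof}

\subsection{Subgroups of small index}\label{ss:small}

The following lemma adapts a counting argument with almost disjoint sets from \cite{DNT86}; see also \cite{Mol91, LMW17}.

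\begin{lem}\label{le:product}
Let $(V_i)$ be a family of subgroups of $G$ with pairwise disjoint supports.
\begin{enumerate}[\rm (i)]
\item Let $\nu \geq 2$ be a cardinal such that no $V_i$ has a proper subgroup of index less than $\nu$.
If $[G:H] < \nu^{\aleph_0}$, then $[V_i, V_i] \leq H$ for all but finitely many $i$.
\item If $[G:H] < 2^{\aleph_0}$, then all but finitely many $V_i$ are tame.
\end{enumerate}
\end{lem}
\begin{proof}
\begin{enumerate}[(i)]
\item By passing to a subfamily, we may assume that the indices are the finite binary words, and it suffices to find one $i$ with $[V_i,V_i] \leq H$.
For an infinite binary word $\xi$, let $\xi_k$ be its prefix of length $k$, and let $Q_{\xi,k}$ be the projection of $H \cap \prod_{l \geq k} V_{\xi_l}$ to $V_{\xi_k}$.
Choose a left transversal of each $Q_{\xi,k}$ in $V_{\xi_k}$.
Distinct elements of the product of these transversals lie in distinct left cosets of $H$, as one sees from the first coordinate in which they differ.
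Hence $\prod_k [V_{\xi_k} : Q_{\xi,k}] < \nu^{\aleph_0}$, and there is an $n(\xi)$ with $Q_{\xi,k} = V_{\xi_k}$ for all $k \geq n(\xi)$.

For some $n$, infinitely many $\xi$ have $n(\xi) = n$.
Two of them, $\xi$ and $\eta$, have a longest common prefix $i$ of length $k \geq n$.
Given $a, b \in V_i$, choose $x \in H \cap \prod_{l \geq k} V_{\xi_l}$ and $y \in H \cap \prod_{l \geq k} V_{\eta_l}$ with $i$-coordinates $a$ and $b$.
Then $[a,b] = [x,y] \in H$.

\item By (i) with $\nu = 2$, it remains to show that almost all $V_i$ lie in $\oH$.
Otherwise, there are elements $a_0, a_1, \dotsc \notin \oH$ with pairwise disjoint supports.
Choose finite sets $F_k$ such that no element of $H$ agrees with $a_k$ or with $a_k^{-1}$ on $F_k$.
After passing to a subsequence, $a_l$ fixes $F_k$ pointwise for all $l > k$.
For $N \subseteq \N$, let $a_N := \prod_{k \in N} a_k$.
If $k$ is the first place where $N$ and $N'$ differ, then $a_N^{-1} a_{N'}$ agrees with $a_k^{\pm 1}$ on $F_k$, so it is not in $H$.
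Hence $[G:H] \geq 2^{\aleph_0}$, a contradiction. \qedhere
\end{enumerate}
\end{proof}

\begin{prop}\label{pr:almostall}
If $[G:H] < q_s^{\aleph_0}$, then $X_T(c_0)$ is tame for all but finitely many $s$-walls $T$.
\end{prop}
\begin{proof}
Let $\mathcal B$ be the set of $s$-walls for which $X_T(c_0)$ is not tame.
The group $U(X_T(c_0))$ is supported on $Z_T := \Delta \setminus X_T(c_0)$.
Then $\mathcal B$ contains no infinite family for which the sets $Z_T$ are pairwise disjoint.
For finite $q_s$, this is Lemma~\ref{le:product}(ii).
For infinite $q_s$, it follows from Lemma~\ref{le:product}(i) with $\nu = q_s$ and Lemma~\ref{le:wing}(v).

Consider the order $\prec$ for $F = \{c_0\}$.
By Lemma~\ref{le:walls}(iv), we have $Z_{T'} \subseteq Z_T$ if $T \prec T'$, and $Z_T \cap Z_{T'} = \emptyset$ if $T$ and $T'$ are incomparable $s$-walls.
Suppose that $\mathcal B$ is infinite.
Having no infinite antichain, it contains an infinite chain by Ramsey's theorem.
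As each wall has finitely many predecessors, we obtain a sequence $\tau = (T_0, T_1, \dotsc)$ in $\mathcal B$ with $T_n \prec T_{n+1}$ for all $n$.

For $g \in B$, the sequence $g\tau$ determines the wing of $gT_n$ containing $[gT_{n+1}]$, and hence the image of $\lambda_{T_n}(p_{T_{n+1}}) \neq 1$ under $\sigma(g,T_n)$.
By Lemma~\ref{le:portrait}, these images can be prescribed arbitrarily in $\Gamma_s \setminus \{1\}$.
Since $q_s \geq 3$, the orbit $B\tau$ has at least $q_s^{\aleph_0}$ elements.
The index of $H \cap B$ in $B$ is smaller than this, so the orbit $(H \cap B)\tau$ is infinite.
All its sequences have their terms in $\mathcal B$.

In an infinite set of sequences, some member has arbitrarily long prefixes that are not prefixes of infinitely many other members: of two distinct members, at least one has this property.
Choose such a prefix, keep only those other members, and repeat with a longer prefix.
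This gives infinitely many prefixes $(hT_0, \dots, hT_n)$, with $h \in H \cap B$, none of which extends another.
Any two of them differ at some place $k$.
The walls $hT_k \neq h'T_k$ have equally many predecessors, so they are incomparable, and $Z_{hT_k} \cap Z_{h'T_k} = \emptyset$.
Hence the last terms $T$ of our prefixes have pairwise disjoint sets $Z_T$, a contradiction.
\end{proof}

\begin{defn}
We call $H$ \emph{large} if $X_T(c_0)$ is tame for all but finitely many walls $T$, and every wall has a tame finite set of wings.
\end{defn}

\begin{prop}\label{pr:large}
If $H$ is open, or if $\Delta$ is countable and $[G:H] < 2^{\aleph_0}$, then $H$ is large.
\end{prop}
\begin{proof}
If $H \geq \Fix(F)$ with $F$ finite and $c_0 \in F$, then each $A_T(F)$ is tame, and it equals $\{X_T(c_0)\}$ unless $T$ cuts $F$.

In the second case, the first condition is Proposition~\ref{pr:almostall}.
If $\Omega_T$ is finite, then $\Omega_T$ itself is tame, so let it be countably infinite, and write $G_T = V \wr \Sym(\Omega_T)$.
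By \cite[Theorem~1]{DNT86}, a subgroup of index less than $2^{\aleph_0}$ in the symmetric group of a countable set contains the fixator of a finite set.
So $H \geq \Sym(\Omega_T \setminus A)$ for some finite $A$.
Partition $\Omega_T \setminus A$ into infinitely many infinite sets $\Sigma_i$.
The groups $V \wr \Sym(\Sigma_i)$ are perfect and have disjoint supports, so one of them lies in $H$ by Lemma~\ref{le:product}.
Conjugating by $\Sym(\Omega_T \setminus A)$, we get $V^\Sigma \leq H$ for every infinite and co-infinite subset $\Sigma$ of $\Omega_T \setminus A$.
Hence $U(A) \leq H$.
\end{proof}

\subsection{The structure of large subgroups}\label{ss:main}

Assume that $H$ is large, and let $R$ and $J$ be as in Proposition~\ref{pr:good}.

\begin{defn}\label{def:core}
For each wall $T$ that is not good, we define a tame, finite, non-empty set $E_T \subseteq \Omega_T$ as follows.
\begin{enumerate}[(a)]
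\item If $T$ has a tame wing $X$, which is then unique, let $E_T := \{X\}$.
\item If $T$ has no tame wing and $\Omega_T$ is finite, let $E_T := \Omega_T$.
\item Otherwise, let $E_T$ be the smallest tame finite set of wings of $T$.
It exists by Lemma~\ref{le:wing}(iv) and~(v), and it is non-empty because $T$ has no tame wing.
\end{enumerate}
The \emph{core} of $H$ is the $H$-invariant set
\[ C := \{ x \in \Delta \mid X_T(x) \in E_T \text{ for every wall $T$ that is not good} \}. \]
\end{defn}

\begin{lem}\label{le:core}
The core is a non-empty finite union of residues parallel to $R$.
If $T$ is not good, then the wings of $T$ meeting $C$ are precisely those in $E_T$.
\end{lem}
\begin{proof}
Say that a chamber $x$ \emph{violates} a wall $T$ if $T$ is not good and $X_T(x) \notin E_T$.
Since $H$ is large, each chamber violates only finitely many walls.

Suppose that $x$ violates some wall, and choose such a wall $T$ with $[T]$ closest to $x$. We claim that $x \in [T]$.
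If not, let $T'$ separate $x$ from $\proj_{[T]}(x)$.
Then $T'$ does not cross $T$, its carrier is closer to $x$, and $X_T(T') = X_T(x) \notin E_T$.
If $T'$ were good, then this wing would be tame by Observation~\ref{obs:tame}(iv), and would belong to $E_T$. So $T'$ is not good.
By Lemma~\ref{le:wing}(iii), we have $U(X_{T'}(T)) \leq V(X_T(x)) \leq U(E_T)$, so $E_{T'} = \{X_{T'}(T)\}$.
Thus $x$ violates $T'$, contrary to the choice of $T$. This proves the claim.

We can therefore move $x$ within a panel of $T$ into a wing in $E_T$, without changing its wing for any other wall.
Repeating this, we reach a chamber of $C$.
We only pass through violated walls, so if we start in a wing in $E_{T_0}$, then we stay in it.
This shows that $C \neq \emptyset$ and proves the second assertion.

Let $x \in C$ and let $T$ separate $x$ from $\proj_R(x)$. Then $T$ is not a wall of $R$, so it is not good.
If it failed to cross some wall of $R$, then its wing containing $R$ would be tame, and $x$ would violate $T$.
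By Lemma~\ref{le:par}, the $J$-residue of $x$ is parallel to $R$ and is cut only by good walls, so it lies in $C$.
Distinct $J$-residues in $C$ are separated by a wall whose type is in $J^\perp$, and such a wall is not good.
As the sets $E_T$ are finite and almost all of them are singletons, $C$ contains only finitely many $J$-residues.
\end{proof}

Let $I$ be obtained from $J$ by deleting every $s$ that has finite thickness and commutes with all of $J$.
Let $\RR$ be the set of $I$-residues in $C$, and let $O := \bigcap_{R' \in \RR} \Stab(R')$.

\begin{thm}\label{th:large}
The set $\RR$ is finite and non-empty, and its members are pairwise parallel. We have
\[ O^2 \leq H \leq \Stab(\RR) \quad \text{and} \quad O \leq \oH. \]
Moreover, $H$ contains $G_T$ for every wall $T$ of a member of $\RR$.
\end{thm}
\begin{proof}
Each $J$-residue is a finite union of $I$-residues, and $J \cup J^\perp \subseteq I \cup I^\perp$.
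So the first assertion follows from Lemma~\ref{le:core}.
The set $\RR$ is $H$-invariant because $C$ is.

Fix $R_0 \in \RR$, and let $N$ be generated by the groups $G_T$, where $T$ is a wall of $R_0$.
These walls are good and have their types in $I$, so $N \leq H$ by Proposition~\ref{pr:good}.
Each of them has a panel in every residue parallel to $R_0$.
Hence $N$ stabilizes each such residue and is transitive on it.
In particular, $N$ is a normal subgroup of $O$.

Choose $c \in R_0$, and let $F := \{ \proj_{R'}(c) \mid R' \in \RR \}$ and $K := \Fix(F)$.
Then $K$ is the stabilizer of $c$ in $O$, so $O = NK$.
A wall $T$ that is not good cuts no member of $\RR$, so $A_T(F) = E_T$ by Lemma~\ref{le:core}.
If $T$ is good, then $A_T(F)$ contains a tame wing.
Thus every group $U(A_T(F))$ is tame.
By Proposition~\ref{pr:fix}, we get $K \leq \oH$ and $K^2 = [K,K] \leq H$.
Hence $O = NK \leq \oH$ and $O^2 \leq NK^2 \leq H$.
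\end{proof}

\begin{proof}[Proof of the Main Theorem]
(i) Choose $s$ with $q_s$ maximal. Then $\kappa = \max(\aleph_0, q_s)$, so $\kappa^{\aleph_0} = q_s^{\aleph_0}$.
By Proposition~\ref{pr:almostall} or Proposition~\ref{pr:large}, the hypothesis of Proposition~\ref{pr:residue} holds, and $H$ stabilizes a proper residue.

For the optimality, let $H$ be the stabilizer of an apartment $\mathcal A$.
It is a proper subgroup, and its index is at most $\kappa^{\aleph_0}$ because $\mathcal A$ is countable.
It is transitive on $\mathcal A$ because $G$ is strongly transitive \cite[Theorem~1.1]{Cap14}.
Suppose that it stabilizes a residue $R$ whose type omits some $s \in S$, and let $c \in \mathcal A$.
Then at most $2\dist(c,R)$ walls of type $s$ separate $c$ from any chamber of $\mathcal A$.
But if $t$ does not commute with $s$, then $n$ such walls separate $c$ from the chamber of $\mathcal A$ at Weyl distance $(st)^n$.
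So $H$ stabilizes no proper residue.

(ii) This follows from Proposition~\ref{pr:large} and Theorem~\ref{th:large}.
The members of $\RR$ are proper, since otherwise $H$ would contain all groups $G_T$.
The index of $O$ in $\Stab(\RR)$ is at most $|\RR|!$.

(iii) There is an infinite locally finite residue if and only if there are non-commuting types $s$ and $t$ of finite thickness.
Suppose first that there are none.
By (ii), a subgroup of index less than $2^{\aleph_0}$ contains $[K,K]$ for the fixator $K$ of some finite set, so it is open by Proposition~\ref{pr:fix}(iv).

Now suppose that such $s$ and $t$ exist.
For $n \in \N$, let $\mathcal W_n$ be the set of walls $T$ of the $\{s,t\}$-residue of $c_0$ with $\dist(c_0, p_T) = n$.
It is finite, non-empty and $B$-invariant.
By \eqref{eq:cocycle} and Lemma~\ref{le:portrait}, the map
\[ \varepsilon \colon B \to \{\pm 1\}^\N, \qquad g \mapsto \Bigl( \prod_{T \in \mathcal W_n} \sgn \sigma(g,T) \Bigr)_{n \in \N} \]
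is a surjective homomorphism.
Choose a subgroup of countably infinite index in $\{\pm 1\}^\N$ containing all finitely supported sequences, and let $H$ be its preimage.
Then $H$ has countable index in $G$.
It contains all elements with finitely many non-trivial labels, so it is dense in $B$ by \eqref{eq:portrait}.
Thus $H$ is not closed, and hence not open.
\end{proof}

We now compare this with the statement in \cite{DMS19}.

\begin{coro}\label{co:lf}
Let $H$ and $O$ be as in part {\rm (ii)} of the Main Theorem.
Then $H$ stabilizes a proper residue $R^*$ that lies within bounded distance of a single $H$-orbit.
If $\Delta$ is locally finite, then $O$, and hence $\oH$, has finite index in $\Stab(R^*)$.
\end{coro}
\begin{proof}
The residues parallel to the members of $\RR$ are the chambers of a building $\Delta'$ of type $I^\perp$.
The group $H$ acts on $\Delta'$ with a finite orbit.
Since the Davis realization is CAT(0) \cite{Dav98}, it stabilizes a spherical residue of $\Delta'$, of type $I'$ say; see \cite[Chapter~12]{AB08}.
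This corresponds to a residue $R^*$ of $\Delta$ of type $I \cup I'$.
It is proper because $I \neq S$ and $(W,S)$ is irreducible and infinite.
By Theorem~\ref{th:large}, $H$ is transitive on each $I$-residue in $R^*$, and every chamber of $R^*$ is within distance $|I'|$ of such a residue.

If $\Delta$ is locally finite, then $\Stab(R^*)$ has finite orbits on $\Delta'$.
Its subgroup $O$ is the fixator of a finite subset of $\Delta'$, so it has finite index.
\end{proof}

\begin{rem}\label{re:sharp}
\begin{enumerate}[(i)]
\item In a tree of infinite valency, the fixator of two distinct edges is open and has infinite index in every residue stabilizer containing it.
So a single residue does not suffice in part (ii).
\item The subgroup constructed in the proof of part (iii) has infinite index in its closure $B$.
So $O^2$ cannot be replaced by $O$, and the finite index conclusion of \cite{DMS19} does not hold verbatim for subgroups of countable index.
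\item Suppose that $\kappa^{\aleph_0} > \kappa \geq 2^{\aleph_0}$, for instance $\kappa = \beth_\omega$, and that $\Delta$ has an infinite locally finite residue $D$ of rank $2$.
Then $\Fix(D)$ has index at most $\kappa$.
It contains $O^2$ for no open subgroup $O$, because $O$ contains $U(X)$ for a wing $X$ of some wall of $D$, and $[U(X),U(X)]$ acts non-trivially on $D$.
So part (ii) does not extend to the range of part (i).
\item Part (i) does not extend to all closed strongly transitive groups.
Following an idea of Kallman \cite{Kal00} and Thomas \cite{Tho99}, embed the abstract field $\Q_p$ in $\overline{\Q}_\ell$, where $\ell \neq p$ is prime.
The preimage of $\SL_2(\overline{\Z}_\ell)$ has countable index in $\SL_2(\Q_p)$.
It contains $\operatorname{diag}(p, p^{-1})$ but not $\operatorname{diag}(\ell, \ell^{-1})$.
So it is a proper subgroup that fixes no vertex of the Bruhat--Tits tree.
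\end{enumerate}
\end{rem}

\section{Two applications of the main theorem}\label{se:appl}

The first application concerns $\Aut(\Delta)$ as an abstract group.

\begin{prop}
Every primitive action of $\Aut(\Delta)$ on a set with more than one and fewer than $\kappa^{\aleph_0}$ elements is equivalent to the action on the residues of type $S \setminus \{s\}$, for some $s \in S$.
\end{prop}
\begin{proof}
A point stabilizer $H$ is a maximal subgroup of index less than $\kappa^{\aleph_0}$.
By the Main Theorem it stabilizes a proper residue, and hence a residue $R$ of some type $S \setminus \{s\}$.
Since $\Stab(R) \neq G$, we get $H = \Stab(R)$.
\end{proof}

The second application was proved for locally finite buildings in \cite{DMS19}.

\begin{prop}
For arbitrary thicknesses, $\Aut(\Delta)$ satisfies the ascending chain condition on open subgroups.
\end{prop}
\begin{proof}
Let $H_1 \leq H_2 \leq \dotsb$ be open subgroups, and let $R_n$ be the residue given by Proposition~\ref{pr:good} for $H_n$.
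A group that is tame for $H_n$ is tame for $H_{n+1}$, so the sets of good walls increase.
The type of $R_n$ is therefore eventually constant, and then so is the set of good walls, by Lemma~\ref{le:par}(ii).
From then on, the sets $E_T$ of Definition~\ref{def:core} decrease with $n$.
Hence so do the cores and the finite sets $\RR$, which are thus eventually constant.
By Theorem~\ref{th:large}, all but finitely many $H_n$ then lie between $O$ and $\Stab(\RR)$, and the index of $O$ in $\Stab(\RR)$ is finite.
\end{proof}

\end{document}
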